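\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\title[Homologous hyperplane sections]{Homologous hyperplane sections which are not deformation equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Tot00}, Totaro answered a question of Fulton by showing that homologous smooth divisors in a projective manifold can have different Betti numbers. For ample divisors, the homology class does determine the Betti and Hodge numbers. In this paper, we prove that it does not determine the deformation type, even for very ample divisors. In every dimension at least $3$, we construct projective manifolds with arbitrarily many algebraically equivalent smooth very ample divisors, no two of which are deformation equivalent. These divisors are nevertheless symplectically isotopic.
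\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$. Let $X$ be a smooth projective variety of dimension $n$. Two divisors on $X$ are \emph{homologous} if they have the same class in $H^2(X,\ZZ)$. Two compact complex manifolds are \emph{deformation equivalent} if they are joined by a chain of proper holomorphic submersions over a disc.

The smooth members of a linear system are deformation equivalent. Hence, when $b_1(X)=0$, the class of a smooth divisor determines its deformation type. For general $X$, Fulton asked whether the class determines at least the Betti numbers. In \cite{Tot00}, Totaro showed that it does not, using two disjoint divisors, and he studied how far the difference disappears on cyclic \'etale coverings. In \cite[\S 7]{Per06}, Pereira gave a sufficient condition for two smooth divisors to be diffeomorphic.

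The situation is different for ample divisors. Homologous smooth ample divisors have the same Betti and Hodge numbers \cite[Remark 1]{Tot00}. They have the same Chern numbers by adjunction and the same fundamental group by the Lefschetz theorem. This leaves the question whether they are deformation equivalent, which to our knowledge has been open. We answer it in the negative, even for hyperplane sections.

\begin{theo}\label{main}
For all $n\ge3$ and $N\ge2$, there are a smooth projective variety $X$ of dimension $n$ and smooth very ample divisors $D_1,\dots,D_N\subset X$ with the following properties.
\begin{enumerate}
\item Each $\cO_X(D_k-D_l)$ is a $2$-torsion point of $\Pic^0(X)$. In particular, the $D_k$ are algebraically equivalent and homologous.
\item For $k\ne l$, $D_k$ is deformation equivalent neither to $D_l$ nor to its complex conjugate.
\item For every K\"ahler form on $X$, the $D_k$ are isotopic through symplectic submanifolds of $X$.
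\end{enumerate}
\end{theo}

\noindent The bound on $n$ is sharp, since homologous smooth ample curves on a surface are connected of the same genus. The order $2$ in (1) is the smallest possible.

Diffeomorphic surfaces which are not deformation equivalent were first found by Manetti \cite{Man01}; see also \cite{KK02, CW07}. In \cite{Cat09}, Catanese proved that Manetti's surfaces are symplectomorphic for their canonical symplectic structures. In our examples $K_X+D_k$ is ample. So (3) and Moser's theorem show that the same phenomenon occurs among the hyperplane sections of a single variety.

\begin{coro}
The manifolds $D_k$ have ample canonical bundles and are pairwise not deformation equivalent, but they are symplectomorphic for K\"ahler forms in their canonical classes.
\end{coro}

\subsection{Models and presentations}\label{models}

Put $m:=n-1$ and $s:=2n$. The following definitions depend on numerical data which will be fixed once and for all in Section \ref{construction}.

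A \emph{model} consists of
\begin{itemize}
\item smooth projective curves $B_1,\dots,B_m,C_1,\dots,C_s$ of prescribed, pairwise distinct genera $\ge2$, and
\item a subgroup $H\subset\Pic^0(B_1)[2]\times\Pic^0(B_2)[2]$ of prescribed order which projects injectively to both factors.
\end{itemize}
We write $\chi=(\chi_1,\chi_2)$ for elements of $H$. Let $S\to B_1\times\dots\times B_m$ be the connected abelian \'etale covering whose character group is $H$. Put
\[
T_i:=S\times C_1\times\dots\times C_i,\qquad T:=T_s,\qquad P:=\prod_jB_j\times\prod_jC_j .
\]
The covering $p:T\to P$ satisfies $p_*\cO_T=\bigoplus_{\chi\in H}\chi_1\boxtimes\chi_2$.

For $1\le i\le s$, a line bundle on $T$ has \emph{type $i$} if it is the pullback of an exterior product of line bundles on the factors of $P$ with the following degrees:
\[
\begin{array}{l|ccccc}
 & B_1 & B_2 & B_j\ (j\ge3) & C_j\ (j<s) & C_s\\ \hline
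\text{type } i<s & a+i & a-i & a & \delta_{ij}d_i & 0\\
\text{type } s & 1 & a & a & e_j & d_s
\end{array}
\]
Here $a,e_j,d_j$ are positive integers. Let $\ell_i$ be the first Chern class of such a line bundle; it is pulled back from $T_i$. Let $\gamma_i$ be the point class of $C_i$ and let $h$ be the sum of the point classes of the $B_j$. The integer
\[
\mu_i:=\int_{T_i}\ell_1\cdots\ell_i\,\gamma_i\,h^{m-1}
\]
is positive, and it does not depend on $d_i,\dots,d_s$ because $\gamma_i^2=0$. The numerical data will satisfy
\begin{equation}\label{numerical}
a>s,\qquad e_j<d_j\ \ (j<s),\qquad \gcd(d_i,\mu_i)=1\ \ (i\le s).
\end{equation}

\begin{defi}
Let $Z$ be a compact connected complex manifold of dimension $m$. A presentation of $Z$ is a model together with a holomorphic map $\phi:Z\to T$ such that
\begin{enumerate}
\item[(P1)] $\phi$ is an isomorphism on $\pi_1$ and $\phi^*$ is injective on $H^2(T,\QQ)$,
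\item[(P2)] $\phi_*[Z]=\ell_1\cdots\ell_s\cap[T]$ and $c_1(K_Z)=\phi^*(c_1(K_T)+\sum_i\ell_i)$, with rational coefficients,
\item[(P3)] for each $i$, some line bundle $N_i$ of type $i$ has a nonzero section $\sigma_i$ vanishing on $\phi(Z)$.
\end{enumerate}
\end{defi}

\subsection{An invariant of presented manifolds}

Given a presentation, write $N_s=p^*(M\boxtimes\cdots)$, where $M$ has degree one on $B_1$. We define
\[
\nu(Z):=\#\{\chi\in H : H^0(B_1,M\otimes\chi_1)\ne0\}.
\]
We will see in Section \ref{structure} that $\nu(Z)$ depends only on $Z$. Conjugating all the data shows that $\nu(\bar Z)=\nu(Z)$.

In Section \ref{construction}, we construct $X$ and the $D_k$, check Theorem \ref{main}(1), and find presentations with
\begin{equation}\label{value}
\nu(D_k)=k+1.
\end{equation}
In Section \ref{deformation}, we consider a proper holomorphic submersion $\cZ\to\Delta$ over a disc such that one fiber $Z_0$ has a presentation. We show that every fiber $Z_t$ has a presentation, and that
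\begin{equation}\label{invariance}
\nu(Z_t)=\nu(Z_0).
\end{equation}
Theorem \ref{main}(2) follows from \eqref{value} and \eqref{invariance}. The reason for \eqref{invariance} is that the irreducibility of $Z_t$ forces $B_1$ to stay hyperelliptic. Then $\nu$ counts the Weierstrass points in a coset of $H$, and this number cannot change. Theorem \ref{main}(3) is proved in Section \ref{isotopy}.

\subsection{Remark}

Recovering maps to curves from the cohomology ring is a method of Catanese \cite{Cat91, Cat00}. The use of the Koszul complex to show that equations persist under deformation is classical \cite{Ser75}. Comparing two manifolds through singular degenerations of the same type is the idea of \cite{Man01, Cat09}.

Our examples are diffeomorphic. We do not decide whether homologous smooth ample divisors are always diffeomorphic.

\section*{Notations}

\begin{small}
\[
\begin{array}{l|l}
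\hline
m,\ s & n-1 \text{ and } 2n\\
P & \text{the product of the curves of a model}\\
\Gamma & \text{any one of the factors of } P\\
p:T\to P & \text{the \'etale covering defined by } H\\
T_i & S\times C_1\times\dots\times C_i\\
g,\ q & \text{the genus of } B_1 \text{ and the sum of the genera of all factors}\\
N_i,\ \ell_i & \text{a line bundle of type } i \text{ and its first Chern class}\\
V_i & \text{the zero scheme of } \sigma_1,\dots,\sigma_i \text{ in } T_i\\
V,\ I_V & V_s \text{ and its ideal sheaf in } T\\
W & \text{the set of Weierstrass points of } B_1\\
\hline
\end{array}
\]
\end{small}

\section{Construction of the divisors: Proof of \eqref{value}}\label{construction}

Choose $g$ with $2g\ge\sum_{k=1}^N(k+1)$, and let $B_1$ be a hyperelliptic curve of genus $g$. Its set $W$ of Weierstrass points has $2g+2$ elements. Choose disjoint subsets $W_1,\dots,W_N\subset W$ with $|W_k|=k+1$, and points $w_k\in W_k$. At least two points of $W$ lie in no $W_k$. Let $H_1\subset\Pic^0(B_1)[2]$ be generated by the bundles $\cO(w-w')$ for which $w$ and $w'$ lie in the same $W_k$.

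\begin{lemm}\label{blocks}
For $b\in B_1$, we have $\cO(b-w_k)\in H_1$ if and only if $b\in W_k$.
\end{lemm}

\begin{proof}
Recall that $\Pic^0(B_1)[2]$ is the group of even subsets of $W$ modulo complementation, where $\{w,w'\}$ corresponds to $\cO(w-w')$. The elements of $H_1$ are represented by the subsets of $\bigcup_lW_l$ which meet every $W_l$ in an even number of points.

Suppose that $b\ne w_k$ and $\cO(b-w_k)\in H_1$. Then $2b\sim2w_k$, so $b\in W$. The complement of $\{b,w_k\}$ is not contained in $\bigcup_lW_l$. Hence $\{b,w_k\}$ meets $W_k$ evenly, that is, $b\in W_k$. The converse is clear.
\end{proof}

Choose the remaining curves with distinct genera larger than $g$. Let $H$ be the graph of an injection $H_1\to\Pic^0(B_2)[2]$. This gives a model, and fixes the genera and the order of $H$.

Choose a point on each $B_j$. Take $a>s$ so large that $a\ge2g(B_j)$ for all $j$, and that for each $i<s$ the divisor of multidegree $(a+i,a-i,a,\dots,a)$ supported at these points pulls back to a very ample line bundle $Q_i$ on $S$. Put $e_j:=2g(C_j)+1$. Then choose primes $d_1,\dots,d_s$ successively, with
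\[
d_i>\mu_i,\qquad d_i>2g(C_i)+1+m.
\]
The conditions \eqref{numerical} hold. For $i<s$, let $N_i$ be the exterior product of $Q_i$ with a line bundle of degree $d_i$ on $C_i$, and let $\sigma_i$ be a general section of $N_i$. Let $V_i\subset T_i$ be the zero scheme of $\sigma_1,\dots,\sigma_i$, with $V_0=S$. We define
\[
X:=V_{s-1}\times C_s\subset T,
\]
and we denote by $f:X\to B_1$ the projection.

\begin{lemm}\label{ambient}
The variety $X$ is smooth and connected of dimension $n$, and $f$ is smooth over $w_1,\dots,w_N$. The inclusion $X\to T$ is $m$-connected. The projection $X\to C_1\times\dots\times C_s$ is a closed embedding.
\end{lemm}

\begin{proof}
The smoothness statements follow from Bertini's theorem.

For $x\in S$, vanishing on $\{x\}\times C_i$ imposes more than $m$ conditions on $\sigma_i$. Hence every $V_i$ with $i<s$ is finite over $S$, and $V_i$ is a smooth ample divisor in $V_{i-1}\times C_i$. By the Lefschetz theorem, each inclusion $V_i\to V_{i-1}\times C_i$ is $m$-connected. Therefore so is $X\to T$.

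The last projection fails to be an embedding only if $\zeta\times\{c\}\subset V_{s-1}$ for some subscheme $\zeta\subset S$ of length two and some $c\in C_1\times\dots\times C_{s-1}$. The pairs $(\zeta,c)$ form a variety of dimension $2m+s-1$. Each pair imposes $2(s-1)$ independent conditions on $(\sigma_1,\dots,\sigma_{s-1})$. Since $s-1>2m$, there is no such pair for general sections.
\end{proof}

Let $A$ be an exterior product of line bundles of degrees $a,\dots,a,e_1,\dots,e_{s-1},d_s$ on the factors of $P$ other than $B_1$. For $b\in B_1$, put
\[
L_b:=p^*(\cO(b)\boxtimes A).
\]
This is a line bundle of type $s$.

\begin{lemm}
The line bundle $L_{w_k}$ is globally generated on $T$ and very ample on $X$.
\end{lemm}

\begin{proof}
For $w\in W_k$, there is $\chi\in H$ with $\chi_1=\cO(w-w_k)$. Since $p^*(\chi_1\boxtimes\chi_2)$ is trivial, we have
\[
L_{w_k}\cong p^*(\cO(w)\boxtimes(A\otimes\chi_2)).
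\]
The bundle $A\otimes\chi_2$ is globally generated for degree reasons. So the base locus of $L_{w_k}$ lies over $w$. As $|W_k|\ge2$, it is empty. Thus $L_{w_k}$ is the exterior product of a globally generated bundle on $S$ and a very ample bundle on $C_1\times\dots\times C_s$. It is very ample on $X$ by Lemma \ref{ambient}.
\end{proof}

Let $D_k\subset X$ be cut out by a general section in $H^0(T,L_{w_k})$. It is smooth and very ample. We have $\cO_X(D_k-D_l)=f^*\cO(w_k-w_l)$, which gives Theorem \ref{main}(1). Since $K_T$ is ample, so is $K_X+D_k$, by adjunction.

The inclusion $D_k\to T$ is $m$-connected and $m\ge2$, so (P1) holds. The conditions (P2) and (P3) hold because $D_k$ is a smooth complete intersection of divisors of types $1,\dots,s$. Finally, $M=\cO(w_k)$, so Lemma \ref{blocks} gives $\nu(D_k)=|W_k|=k+1$. This proves \eqref{value}.

\section{Structure of presented manifolds}\label{structure}

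In this section the model is arbitrary. In particular, $B_1$ is not assumed to be hyperelliptic.

\subsection{The equations}

\begin{lemm}\label{vanishing}
Let $N_1,\dots,N_s$ be line bundles of types $1,\dots,s$, and let $N'$ have type $i$. Let $J\subset\{1,\dots,s\}$ be nonempty and different from $\{i\}$. Then
\[
H^r\Big(T,\ N'\otimes\bigotimes_{j\in J}N_j^{-1}\Big)=0\qquad\text{for } r\le|J|.
\]
\end{lemm}

\begin{proof}
The line bundle is an exterior product on $S\times C_1\times\dots\times C_s$. We apply the K\"unneth formula.

Suppose that $i\in J$. The degree is negative on $C_j$ for each $j\in J\setminus\{i\}$. The factor on $S$ is anti-ample, so it has cohomology only in degree $m\ge2$. Thus the cohomology starts in degree at least $|J|-1+m>|J|$.

Suppose that $i\notin J$. By \eqref{numerical}, the degree is negative on $C_j$ for each $j\in J$. It suffices to find one more factor without sections. If $J$ contains some $j<s$, then $N'\otimes N_j^{-1}$ has negative degree on $B_1$ or on $B_2$. Hence the factor on $S$ has no sections. If $J=\{s\}$, then the degree on $C_j$ is negative for every $j\ne i,s$.
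\end{proof}

\begin{prop}\label{complete}
Let $\phi:Z\to T$ be a presentation, with sections $\sigma_i$ as in {\rm(P3)}. Then the zero scheme $V$ of $\sigma_1,\dots,\sigma_s$ is a normal variety of dimension $m$ which dominates $S$, and $\phi:Z\to V$ is bimeromorphic. For each $i$ and each line bundle $N'$ of type $i$, we have
\begin{equation}\label{ideal}
h^0(I_V\otimes N')=\begin{cases}1& N'\cong N_i,\\ 0&\text{otherwise,}\end{cases}
\qquad h^1(I_V\otimes N_i)\le h^1(\cO_T).
\end{equation}
\end{prop}

\begin{proof}
For $i<s$, the bundle $N_i$ has degree zero on the $C_j$ with $j\ne i$. So $N_i$ and $\sigma_i$ are pulled back from $S\times C_i$, and the schemes $V_i\subset T_i$ are defined. Let $Y_i\subset V_i$ be the reduced image of $Z$ in $T_i$. By (P2), the pushforward of $[Z]$ to $T_i$ is
\[
d_{i+1}\cdots d_s\ \ell_1\cdots\ell_i\cap[T_i].
\]
In particular, $Y_0=S$ and every $Y_i$ has dimension $m$. Moreover, the class of $Y_i$ is $\lambda_i\,\ell_1\cdots\ell_i\cap[T_i]$ for some rational $\lambda_i>0$.

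We show by induction that $V_i=Y_i$ as schemes. Assume this for $i-1$. Then $\sigma_i$ does not vanish identically on the variety $V_{i-1}\times C_i$. For $i<s$, this holds because $V_{i-1}$ dominates $S$. For $i=s$, the Koszul resolution and Lemma \ref{vanishing} show that no nonzero section of $N_s$ vanishes on $V_{s-1}\times C_s$. Thus $V_i$ is a complete intersection of dimension $m$, and $[Y_i]=\lambda_i[V_i]$ in homology.

Now $\lambda_id_i$ is the degree of $Y_i\to V_{i-1}$, and $\lambda_i\mu_i=\int_{Y_i}\gamma_ih^{m-1}$. Both are integers, so $\lambda_i\in\ZZ$ by \eqref{numerical}. On the other hand, the cycle $[V_i]-[Y_i]$ is effective and has class $(1-\lambda_i)[V_i]$. Hence $\lambda_i=1$ and this cycle is zero. Since $V_i$ is Cohen--Macaulay, it is equal to $Y_i$.

It follows that $V$ is integral and that $\phi:Z\to V$ has degree one. Let $V'$ be the normalization of $V$, let $\mathfrak c$ be the conductor divisor on $V'$, and let $\theta$ be an ample class on $T$. The map $Z\to V'$ is an isomorphism outside a subset of codimension two in $V'$. Therefore
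\[
K_Z\cdot\phi^*\theta^{m-1}=K_{V'}\cdot\theta^{m-1}=\omega_V\cdot\theta^{m-1}-\mathfrak c\cdot\theta^{m-1}.
\]
By (P2) and adjunction, the left side equals $\omega_V\cdot\theta^{m-1}$. So $\mathfrak c=0$. Thus $V$ is regular in codimension one, and hence normal.

Finally, the Koszul resolution of $I_V$ and Lemma \ref{vanishing} give
\[
h^r(I_V\otimes N')\le h^r(N'\otimes N_i^{-1})\qquad(r=0,1).
\]
The bundle $N'\otimes N_i^{-1}$ is numerically trivial, and $\sigma_i$ vanishes on $V$. This proves \eqref{ideal}.
\end{proof}

\subsection{Recovering the model}

Every nonzero $\chi\in H$ is nontrivial on two factors of $P$. By the K\"unneth formula, $p^*$ is therefore an isomorphism on $H^1(-,\CC)$. In particular, $h^1(\cO_T)=q$. Both $\pi_1(B_1)$ and $\pi_1(B_2)$ surject onto the Galois group of $p$. Hence $\pi_1(T)$ surjects onto $\pi_1(\Gamma)$ for every factor $\Gamma$ of $P$.

We use the following facts about compact complex manifolds satisfying the $\ddb$-lemma. Their cohomology has a Hodge decomposition compatible with cup product, and their holomorphic forms are closed and inject into cohomology. Moishezon manifolds satisfy the $\ddb$-lemma \cite[\S 5]{DGMS75}, and the property is open in smooth families \cite{AT13}. A manifold satisfying (P2) is Moishezon, because $\phi$ is generically finite onto its image.

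\begin{lemm}\label{curves}
Let $\phi:Z\to T$ satisfy {\rm(P1)}. For each factor $\Gamma$ of $P$, let $U_\Gamma\subset H^1(Z,\CC)$ be the pullback of $H^1(\Gamma,\CC)$.
\begin{enumerate}
\item The subspaces $U_\Gamma$ are determined by the cohomology ring of $Z$.
\item Let $Z'$ be a complex structure on the same smooth manifold which satisfies the $\ddb$-lemma. Then there is a holomorphic map $f_\Gamma:Z'\to\Gamma'$ onto a smooth curve such that
\[
f_\Gamma^*H^1(\Gamma',\ZZ)=U_\Gamma\cap H^1(Z,\ZZ).
\]
It is unique up to an isomorphism of $\Gamma'$, and it has connected fibers.
\end{enumerate}
\end{lemm}

\begin{proof}
By (P1), we have $H^1(Z,\CC)=\bigoplus_\Gamma U_\Gamma$, and $H^2(P,\CC)$ injects into $H^2(Z,\CC)$. If $u\cup v=0$, then $u_{\Gamma_1}\otimes v_{\Gamma_2}=v_{\Gamma_1}\otimes u_{\Gamma_2}$ for all distinct factors $\Gamma_1,\Gamma_2$. When $u$ has two nonzero components, this forces $v\in\CC u$. When $u$ lies in a single $U_\Gamma$, its annihilator has dimension at least $3$. So $\bigcup_\Gamma U_\Gamma$ is the set of classes whose annihilator in $H^1(Z,\CC)$ has dimension greater than $1$. The $U_\Gamma$ are its irreducible components, and they have distinct dimensions. This proves (1).

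Let $z\in\CC^*$ act by $z^j$ on $H^{j,k}(Z')$. This is an action by ring automorphisms, so it preserves $U_\Gamma$. As $U_\Gamma$ is real, we get $U_\Gamma=U_\Gamma^{1,0}\oplus\overline{U_\Gamma^{1,0}}$. The image of $\bigwedge^2U_\Gamma$ in $H^2(Z,\CC)$ is an invariant real line, hence of type $(1,1)$. So any two holomorphic forms in $U_\Gamma^{1,0}$ have zero wedge product.

We apply the Castelnuovo--de Franchis theorem (see \cite{Cat91}), whose proof uses the K\"ahler condition only to know that the forms are closed. It gives a holomorphic map $f_\Gamma:Z'\to\Gamma'$ onto a curve, with connected fibers, such that $U_\Gamma\subset f_\Gamma^*H^1(\Gamma',\CC)$. The cup products of classes in the latter space span at most a line. This fails for every subspace strictly containing $U_\Gamma$, so the two spaces are equal. Since $f_\Gamma$ has connected fibers, it is surjective on $\pi_1$. This gives the equality of lattices.

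For uniqueness, compose $f_\Gamma$ with an Abel--Jacobi embedding of $\Gamma'$. Up to translation, the result is the map given by integrating the forms in $U_\Gamma^{1,0}$, modulo the lattice dual to $U_\Gamma\cap H^1(Z,\ZZ)$.
\end{proof}

\begin{prop}\label{hyperelliptic}
The number $\nu(Z)$ does not depend on the presentation. For every presentation, $B_1$ is hyperelliptic, and there are exactly $2g+2$ elements $\xi\in\Pic^0(B_1)[2]$ with $H^0(B_1,M\otimes\xi)\ne0$.
\end{prop}

\begin{proof}
The components of $p\circ\phi$ are surjective on $\pi_1$, so they are the maps of Lemma \ref{curves}(2). Thus $P$ and $p\circ\phi$ depend only on $Z$. By (P1), $T$ is the covering associated with the image of $\pi_1(Z)$. So $T$ and $H$ are determined, and $\phi$ is determined up to a deck transformation. Deck transformations preserve line bundles pulled back from $P$. Hence $N_s$ is determined by \eqref{ideal}. The kernel of $p^*$ on $\Pic(P)$ is $H$, so $M$ is determined up to a twist by some $\chi_1$. Such a twist does not change $\nu$.

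We have $H^0(T,N_s)=\bigoplus_{\chi\in H}H^0(B_1,M\otimes\chi_1)\otimes(\cdots)$. Since $\sigma_s\ne0$, some $M\otimes\chi_1$ is of the form $\cO(w)$ with $w\in B_1$. Suppose that $\nu(Z)=1$. Then every section of $N_s$ vanishes over $w$. So $V$ contains the fiber of $V_{s-1}\times C_s$ over $w$, which has dimension $m$. This is impossible, because $V$ is irreducible of dimension $m$ and dominates $S$.

Hence $\nu(Z)\ge2$, and there is a point $w'\ne w$ with $2w\sim2w'$. So $B_1$ is hyperelliptic and $w$ is a Weierstrass point. A point $b$ satisfies $\cO(b)\otimes M^{-1}\in\Pic^0(B_1)[2]$ exactly when $2b\sim2w$, that is, when $b$ is one of the $2g+2$ Weierstrass points.
\end{proof}

\section{Deformations of presented manifolds: Proof of \eqref{invariance}}\label{deformation}

Let $\cZ\to\Delta$ be a proper holomorphic submersion over a disc, and suppose that $Z_0$ has a presentation. We identify the cohomology rings and the fundamental groups of all fibers.

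\begin{prop}\label{family}
Every fiber has a map $\phi_t:Z_t\to T^t$ to a model satisfying {\rm(P1)} and {\rm(P2)}. Locally on $\Delta$, the models form a smooth holomorphic family $\cT\to\cP\to\Delta$, and the $\phi_t$ form a holomorphic map $\Phi:\cZ\to\cT$.
\end{prop}

\begin{proof}
The set of $t$ for which $Z_t$ satisfies the $\ddb$-lemma is open. Let $\Delta^\circ$ be its connected component containing $0$. We first prove the statement over $\Delta^\circ$.

We work over a small disc in $\Delta^\circ$ on which $\cZ$ has a section. Fix a factor $\Gamma$, and let $f_{\Gamma,t}:Z_t\to\Gamma_t$ be given by Lemma \ref{curves}. The holomorphic $1$-forms on the fibers form a vector bundle by Grauert's theorem. Those with class in $U_\Gamma$ form a subbundle, since their dimension is constant. Integrating them gives a holomorphic map from $\cZ$ to a family of complex tori. On $Z_t$, it is $f_{\Gamma,t}$ followed by an Abel--Jacobi embedding.

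Let $\cC$ be the normalization of the image. It is a normal surface, and we have a surjection $\cZ\to\cC$. A fiber $\cC_t$ is a Cartier divisor on $\cC$, so it has no embedded points. It is irreducible and generically reduced, since its pullback $Z_t$ is irreducible and reduced. It is finite over $\Gamma_t$, of degree one because $f_{\Gamma,t}$ has connected fibers. Hence $\cC_t\cong\Gamma_t$, and $\cC$ is a smooth family of curves.

Let $\cP$ be the fiber product of these families. Suppose that one fiber over our small disc has a map $\phi_t$ as in the statement. By the uniqueness in Lemma \ref{curves}, $p\circ\phi_t$ is the restriction of $\cZ\to\cP$. The covering $p$ extends to a covering $\cT\to\cP$, and $\phi_t$ extends to a lift $\Phi$. The conditions on $H$, and the conditions (P1) and (P2), are locally constant in such a family. Since $\Delta^\circ$ is connected, the statement holds over $\Delta^\circ$.

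It remains to show that $\Delta^\circ$ is closed in $\Delta$. Let $t_j\in\Delta^\circ$ converge to $t\in\Delta$. By the first part, the kernel of $\pi_1(\cZ)\to\pi_1(\Gamma_{t_j})$ is independent of $j$. Let $\Pi$ be the quotient by this kernel. Lift $f_{\Gamma,t_j}$ to a map $u_j:\widetilde Z_{t_j}\to\DD$ from the universal covering to the unit disc. It is equivariant for a discrete faithful representation $\rho_j:\Pi\to\Aut(\DD)$. We normalize it by $u_j(x_j)=0$, where the points $x_j$ converge to a point $x\in\widetilde Z_t$ in the universal covering of $\cZ$.

By Montel's theorem in local product charts, a subsequence of the $u_j$ converges to a holomorphic function $u$ on $\widetilde Z_t$ with $u(x)=0$. It takes values in $\DD$ by the maximum principle. For $\delta\in\pi_1(\cZ)$, the points $\rho_j(\delta)(0)=u_j(\delta x_j)$ converge in $\DD$. So a subsequence of the $\rho_j$ converges to a representation $\rho$, and $u$ is $\rho$-equivariant.

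A limit of discrete faithful representations of a closed hyperbolic surface group in $\Aut(\DD)$ is discrete and faithful; see \cite[\S 1]{GM87}. Thus $u$ descends to a holomorphic map from $Z_t$ to the compact curve $\DD/\rho(\Pi)$, inducing the given map on $\pi_1$. The product of these maps over all $\Gamma$ agrees with $p\circ\phi_{t_j}$ up to homotopy equivalence, because the targets are aspherical. So it sends $[Z_t]$ to a nonzero class, and it is generically finite onto its image. Hence $Z_t$ is Moishezon, and $t\in\Delta^\circ$.
\end{proof}

The remaining assertions are local on $\Delta$. So we may assume that $\cT$ and $\Phi$ are defined over $\Delta$, and that $\cZ$ has a section. Let $R_i\to\Delta$ be the product of the relative Picard varieties of the factors of $\cP$, in the degrees of type $i$. It is smooth and proper of relative dimension $q$, and there is a Poincar\'e bundle. Let $R_i'\subset R_i$ be the set of pairs $(t,N)$ such that $p^*N$ has a nonzero section vanishing on $\phi_t(Z_t)$.

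\begin{prop}\label{persist}
Each $R'_i$ is closed in $R_i$. The set of $t$ for which $\phi_t$ satisfies {\rm(P3)} is open and closed.
\end{prop}

\begin{proof}
Take a convergent sequence in $R'_i$. Normalize the corresponding sections to have supremum $1$ for a fixed hermitian metric on the Poincar\'e bundle. By Montel's theorem, a subsequence converges to a nonzero section on the limit fiber $T^t$. Every point of $Z_t$ is a limit of points on the nearby fibers, so this section vanishes on $\phi_t(Z_t)$. Thus $R_i'$ is closed. Since $R_i$ is proper over $\Delta$, (P3) is a closed condition.

Now suppose that (P3) holds at a point, which we take to be $t=0$. Let $V$ be as in Proposition \ref{complete}, so that $\phi_{0*}\cO_{Z_0}=\cO_V$. The coherent sheaf $\Phi_*\cO_\cZ$ is flat over $\Delta$, and we have maps
\[
\cO_\cT\longrightarrow\Phi_*\cO_\cZ/t\,\Phi_*\cO_\cZ\hookrightarrow\cO_V
\]
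whose composition is surjective. So the second map is an isomorphism. By Nakayama's lemma, $\cO_\cT\to\Phi_*\cO_\cZ$ is surjective after shrinking $\Delta$. Hence $\Phi$ factors through a subspace $\cV\subset\cT$ which is flat over $\Delta$ with central fiber $V$.

Let $\rho\in R_i'$ lie over $0$. Consider the derived direct image on $R_i$ of the ideal sheaf of $\cV$ twisted by the pullback of the Poincar\'e bundle. Near $\rho$, it is represented by a complex of free modules which computes the cohomology on the fibers and whose differentials vanish at $\rho$. By \eqref{ideal}, this complex begins with $\cO\to\cO^{\oplus r}$, where $r\le q$.

The zero locus of this map is contained in $R_i'$. It has dimension at least one at $\rho$, because $\dim R_i=q+1$. By \eqref{ideal}, it has only finitely many points over $0$. So its image contains a neighborhood of $0$ in $\Delta$. This holds for every $i$, so (P3) is an open condition.
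\end{proof}

\begin{proof}[Proof of \eqref{invariance}]
By Propositions \ref{family} and \ref{persist}, every $\phi_t$ is a presentation. It suffices to show that $\nu(Z_t)$ is locally constant.

By \eqref{ideal}, every fiber of $R_s'\to\Delta$ is a single $H$-orbit. So $R_s'/H\to\Delta$ is a proper continuous bijection, hence a homeomorphism. Since $H$ acts freely, $R'_s\to\Delta$ has a continuous section. In other words, we may choose the degree one line bundles $M_t$ defining $\nu(Z_t)$ to depend continuously on $t$.

We identify the groups of $2$-torsion line bundles on the curves $B_{1,t}$. For an element $\xi$ of this group, the set
\[
\Delta_\xi:=\{t\in\Delta : H^0(B_{1,t},M_t\otimes\xi)\ne0\}
\]
is closed. By Proposition \ref{hyperelliptic}, each $t$ lies in exactly $2g+2$ of these finitely many closed sets. Hence each $\Delta_\xi$ is also open. Therefore
\[
\nu(Z_t)=\#\{\chi\in H:t\in\Delta_{\chi_1}\}
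\]
is locally constant.
\end{proof}

\section{Symplectic isotopy: Proof of Theorem \ref{main}(3)}\label{isotopy}

We return to the variety $X$ of Section \ref{construction} and fix a K\"ahler form on it. We write $A$ and $L_b$ also for the induced line bundles on $X$. Let $\alpha$ be a general section of $A$. Its zero divisor $G$ is smooth and transverse to the fibers $f^{-1}(w_k)$. Let $\sigma^b$ be the section of $L_b$ with divisor $f^{-1}(b)+G$, and put $\Xi_b:=f^{-1}(b)\cap G$.

We call a pair $(b,\tau)$ \emph{admissible} if
\begin{itemize}
\item $f^{-1}(b)$ is smooth and transverse to $G$, and
\item $\tau$ is a $C^\infty$ section of $L_b$ which is holomorphic near $\Xi_b$, and $\tau|_{\Xi_b}$ is transverse to the zero section.
\end{itemize}
For a smooth path $(b_u,\tau_u)$ of admissible pairs, we require the $\tau_u$ to be holomorphic on the slices of a fixed neighborhood of $\bigcup_u\{u\}\times\Xi_{b_u}$ in $[0,1]\times X$.

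\begin{lemm}\label{smoothing}
Let $(b_u,\tau_u)$, $u\in[0,1]$, be a smooth path of admissible pairs. For all small $\epsilon>0$ and all $u$, the section $\sigma^{b_u}+\epsilon\tau_u$ is transverse to zero, and its zero locus is symplectic.
\end{lemm}

\begin{proof}
Otherwise the conclusion fails at zeros $x_j\in X$ for parameters $(\epsilon_j,u_j)$ with $\epsilon_j\to0$. We may assume that $u_j\to u$ and $x_j\to x_\infty$. Then $\sigma^{b_u}(x_\infty)=0$.

If $x_\infty\notin\Xi_{b_u}$, the derivatives at $x_j$ converge to the derivative of $\sigma^{b_u}$ at $x_\infty$, which is nonzero and complex linear. So they are surjective with symplectic kernel for large $j$. This is a contradiction.

If $x_\infty\in\Xi_{b_u}$, the sections are holomorphic near $x_j$ for large $j$. So their derivatives vanish at $x_j$. In suitable local coordinates $(x,y,z)$, with $z\in\CC^{n-2}$, the sections are
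\[
(x-c_j)y+\epsilon_j\tau_{u_j},
\]
where $c_j\to0$ and $\Xi_{b_u}=\{x=y=0\}$. At $x_j$ we obtain
\[
y=-\epsilon_j\partial_x\tau_{u_j},\qquad x-c_j=-\epsilon_j\partial_y\tau_{u_j},\qquad \partial_z\tau_{u_j}=0,
\]
and hence $\tau_{u_j}=-\epsilon_j\,\partial_x\tau_{u_j}\,\partial_y\tau_{u_j}$. In the limit, $\tau_u$ and $\partial_z\tau_u$ vanish at $x_\infty$. This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Fix $k\ne l$. Let $\tau_k$ and $\tau_l$ be general holomorphic sections of $L_{w_k}$ and $L_{w_l}$. The pairs $(w_k,\tau_k)$ and $(w_l,\tau_l)$ are admissible by Bertini's theorem. We join them by a path.

Choose an open disc $\Omega\subset B_1$ containing $w_k$ and $w_l$, with coordinate $x$. For $b\in\Omega$, we identify $L_b$ with $A$ over $f^{-1}(\Omega)$ in such a way that $\sigma^b=(x-x(b))\alpha$. Then $\tau_k$ and $\tau_l$ become sections of $A$ over $f^{-1}(\Omega)$. For $\lambda\in\CC$, put
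\[
\kappa_\lambda:=(1-\lambda)\tau_k+\lambda\tau_l.
\]
Consider the set of $(b,\lambda)\in\Omega\times\CC$ for which $(b,\kappa_\lambda)$ violates one of the transversality conditions above. It is a closed analytic subset because $f$ is proper, and it contains neither $(w_k,0)$ nor $(w_l,1)$. So these two points are joined by a path $(b_u,\lambda_u)$ in its complement.

Let $\beta$ be a smooth function with compact support in $\Omega$ which equals $1$ near the path $b_u$. Then $(b_u,(\beta\circ f)\kappa_{\lambda_u})$ is a path of admissible pairs. Its end sections agree with $\tau_k$ and $\tau_l$ near $\Xi_{w_k}$ and $\Xi_{w_l}$. Adding linear interpolations at both ends, we obtain a path of admissible pairs from $(w_k,\tau_k)$ to $(w_l,\tau_l)$.

By Lemma \ref{smoothing}, a smooth member of $|L_{w_k}|$ is isotopic through symplectic submanifolds to a smooth member of $|L_{w_l}|$. The smooth members of each linear system form a connected family of complex submanifolds. Hence $D_k$ and $D_l$ are isotopic through symplectic submanifolds.
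\end{proof}

\end{document}
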